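\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,hyperref}
\setlist[enumerate]{label=\upshape\alph*),nosep}
\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\word}{word}
\def\Z{\mathbb Z}\def\RR{\mathscr R}\def\cI{\mathcal I}\def\Sym{\mathfrak S}
\def\bi{\mathbf i}\def\bj{\mathbf j}\def\ba{\mathbf a}\def\bb{\mathbf b}
\def\s{\mathfrak s}\def\t{\mathfrak t}\def\u{\mathfrak u}\def\v{\mathfrak v}
\def\eps{\varepsilon}

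\title{A short proof of skew cellularity for the Hecke algebras of type $G(\ell,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Hu, Mathas and Rostam that the
quiver Hecke algebras of type $G(\ell,p,n)$ are graded skew cellular, and graded
cellular when $p=2$. We construct, over $\Z$, a graded cellular basis in type
$G(\ell,1,n)$ that is permuted by the shift automorphism. The basis comes from a
hyperplane arrangement that the shift leaves unchanged, so its symmetry needs no
calculation. We use neither the diagram calculus nor the cellularity theorem of
Webster and Bowman. For $p=2$ the proof works over every integral domain.
\end{abstract}

\maketitle

\section{Introduction}

Ariki and Koike~\cite{AK,Ariki} and Brou\'e and Malle~\cite{BM} attached Hecke
algebras to the complex reflection groups $G(\ell,p,n)$. For $p=1$, Brundan and
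Kleshchev~\cite{BK} and Rouquier~\cite{Rou} identified these algebras with
cyclotomic quotients $\RR^\Lambda_n$ of the quiver Hecke algebras, or KLR
algebras, of~\cite{KL,Rou}. Rostam~\cite{Ros} showed that the Hecke algebra of
type $G(\ell,p,n)$ then corresponds to the subalgebra $\RR^\Lambda_{p,n}$ fixed
by an automorphism~$\sigma$ of order~$p$, which shifts the vertices of the quiver.

Cellularity, in the sense of Graham and Lehrer~\cite{GL}, was established for the
Iwahori--Hecke algebras of finite type by Geck~\cite{Geck} and, in graded form,
for $\RR^\Lambda_n$ by Hu and Mathas~\cite{HM}. To treat $\RR^\Lambda_{p,n}$, Hu,
Mathas and Rostam~\cite{HMS} introduced \emph{skew} cellular algebras, in which
the anti-involution may permute the cells. Our aim is to give a simpler proof of
their main result.

\begin{MainTheorem}[Hu--Mathas--Rostam]
Let $R$ be an integral domain that contains a primitive $p$th root of unity and
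in which $p$ is invertible. Then the $R$-algebra $\RR^\Lambda_{p,n}$ is graded
skew cellular. When $p=2$ it is graded cellular.
\end{MainTheorem}

The hypotheses on $R$ are those under which the theorem is proved
in~\cite[\S5.2]{HMS}. We will see that they can be dropped when $p=2$, a case
that includes type~$D$. Related later work treats generalised Temperley--Lieb
algebras~\cite{LL}, seminormal bases~\cite{HW} and the cellularity of Hu
algebras~\cite{HL}, but we know of no other proof of the Main Theorem.

As in~\cite{HMS}, the problem is to find a cellular basis of $\RR^\Lambda_n$ with
$\sigma(c_{\s\t})=c_{\sigma\s,\sigma\t}$. The original proof starts from the
cellularity of the diagrammatic Cherednik algebras, which is a theorem of
Webster~\cite[Theorem~4.11]{W1} and Bowman~\cite[Theorem~7.1]{Bow}. There the
$\ell$ red strings have distinct positions, and shifting the residues in a
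diagram does not respect the relations. Most of \cite[\S4 and \S5.1--5.2]{HMS} is
spent constructing and comparing special diagrams to overcome this.

We make three changes.
\begin{itemize}
\item The $p$ cyclotomic parameters in a $\sigma$-orbit are given the \emph{same}
position. This is harmless because their residues are distinct, and it makes
$\sigma$ a symmetry of the whole construction.
\item We replace the diagram algebra with a category whose morphism spaces are
intersections of two nil Hecke rings (Definition~\ref{D:category}). It has no
relations to check, and it is spanned by comparing leading coefficients.
\item Straightening is reduced to one short induction on words
(Proposition~\ref{P:survive}). This lets us prove cellularity instead of quoting it.
\end{itemize}
Beyond elementary combinatorics, the proof quotes three standard facts: the basis
of the nil Hecke ring, the faithful polynomial representation of a KLR algebra,
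and the dimension of $\RR^\Lambda_n$ over~$\mathbb C$. No result of~\cite{HMS} is used.

Several ideas come from earlier work. Our category is modelled on Webster's
deformed weighted KLR algebras~\cite{W1} and on their description by chambers and
wall-crossings in~\cite{W2}. LePage and Webster~\cite{LW} apply such algebras to
the Cherednik algebras of type $G(\ell,p,n)$. The form of our basis, its partial
order and the strategy of pushing points to the right are those of Webster and
Bowman; see also Mathas and Tubbenhauer~\cite{MT}. Defining morphisms by
integrality conditions is in the spirit of Ginzburg, Kapranov and
Vasserot~\cite{GKV}, and our taut morphisms are analogues of the taut paths
of~\cite{BLPW}. Proposition~\ref{P:survive} adapts Okounkov and Vershik's
description of content vectors~\cite{OV}. The passage to fixed points follows
\cite[\S2.3]{HMS}, and we prove the case that we need.

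The paper is organised as follows. Chapter~\ref{S:skew} recalls skew cellular
algebras and shows how they arise from free group actions.
Chapter~\ref{S:chambers} defines the chamber category and finds the KLR algebra
inside it. Chapter~\ref{S:words} contains the main argument, which shows that
only the chambers of standard tableaux contribute. Chapter~\ref{S:basis}
constructs the basis and proves the Main Theorem. A short index of notation
follows the last chapter.

\section{Skew cellular algebras}\label{S:skew}

This chapter reduces the Main Theorem to the construction of an equivariant
cellular basis. Throughout, $R$ is an integral domain and graded means $\Z$-graded.

\subsection{Skew cell data}

\begin{Definition}[{\cite[\S2.2]{HMS}}]\label{D:skew}
Let $A$ be a graded $R$-algebra. Suppose that we are given a finite poset
$(\mathcal P,\unrhd)$, a finite set $T=\coprod_{\lambda\in\mathcal P}T(\lambda)$,
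a function $\deg\colon T\to\Z$, and elements $c_{\s\t}\in A$ for
$\s,\t\in T(\lambda)$ and $\lambda\in\mathcal P$. Suppose also that $\iota$ is an
involution both of the poset $\mathcal P$ and of the set $T$, with
$\iota T(\lambda)=T(\iota\lambda)$. These data make $A$ a \textbf{graded skew
cellular algebra} if:
\begin{enumerate}[label=\upshape(C$_\arabic*$)]
\item $c_{\s\t}$ is homogeneous of degree $\deg\s+\deg\t$;
\item the $c_{\s\t}$ form an $R$-basis of $A$;
\item for $a\in A$ there are scalars $r_{\v\s}(a)$, independent of $\t$, such that
$ac_{\s\t}\equiv\sum_{\v\in T(\lambda)}r_{\v\s}(a)c_{\v\t}$ modulo the span of
the basis elements belonging to the $\mu\rhd\lambda$;
\item the linear map $*\colon c_{\s\t}\mapsto c_{\iota\t,\iota\s}$ is an
anti-automorphism of $A$.
\end{enumerate}
If $\iota$ is the identity then $A$ is a \textbf{graded cellular algebra}.
\end{Definition}

\subsection{Fixed points of free actions}

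\begin{Proposition}\label{P:fixed}
Let $A$ be a graded cellular algebra. Suppose that a cyclic group
$G=\langle\sigma\rangle$ of order $p$ acts on the algebra $A$, on the poset
$\mathcal P$, and freely on $T$, in such a way that
\[
\sigma T(\lambda)=T(\sigma\lambda),\qquad \deg\sigma\t=\deg\t
\qquad\text{and}\qquad \sigma(c_{\s\t})=c_{\sigma\s,\sigma\t}.
\]
\begin{enumerate}
\item If $p\in R^\times$ and $R$ contains a primitive $p$th root of unity then
$A^G$ is graded skew cellular.
\item If $p=2$ then $A^G$ is graded cellular, with no assumption on $R$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\lambda$ run over representatives of the $G$-orbits on $\mathcal P$. Let
$G_\lambda$ be the stabiliser of $\lambda$ and let $T_0(\lambda)$ be a set of
representatives of the $G_\lambda$-orbits on $T(\lambda)$. Put
$[\s,\t]=\sum_{g\in G}c_{g\s,g\t}$. As $G$ permutes the basis of $A$ freely, the
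elements $[\s,g\t]$, for $\s,\t\in T_0(\lambda)$ and $g\in G_\lambda$, form a
basis of $A^G$. If $a\in A^G$ then summing the $G$-translates of (C$_3$) gives
\begin{equation}\label{E:orbit}
a[\s,\t]\equiv\sum_{\v\in T(\lambda)}r_{\v\s}(a)[\v,\t]
\end{equation}
modulo the orbit sums belonging to the $\mu\rhd\lambda$.

For (a), given a character $\chi\colon G_\lambda\to R^\times$ and
$\s,\t\in T(\lambda)$, set $b^\chi_{\s\t}=\sum_{g\in G_\lambda}\chi(g)[\s,g\t]$.
This element has degree $\deg\s+\deg\t$. Since $[g\s,g\t]=[\s,\t]$ and
$[\s,\t]^*=[\t,\s]$,
\[
b^\chi_{g\s,\t}=\chi(g)b^\chi_{\s\t}\quad(g\in G_\lambda)
\qquad\text{and}\qquad (b^\chi_{\s\t})^*=b^{\chi^{-1}}_{\t\s}.
\]
The character table of $G_\lambda$ is invertible over $R$, so the $b^\chi_{\s\t}$
with $\s,\t\in T_0(\lambda)$ form a basis of $A^G$. Declare that
$(\mu,\chi')\rhd(\lambda,\chi)$ if $g\mu\rhd\lambda$ for some $g\in G$. This
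relation is transitive, and it is irreflexive because $g\lambda\rhd\lambda$ would
give $\lambda=g^p\lambda\rhd\lambda$. Attach a copy of $T_0(\lambda)$ to
$(\lambda,\chi)$, and let $\iota$ invert $\chi$ and fix $T_0(\lambda)$. Only
(C$_3$) remains, and by \eqref{E:orbit}
\[
ab^\chi_{\s\t}\equiv\sum_{\v\in T_0(\lambda)}
\Bigl(\sum_{g\in G_\lambda}\chi(g)r_{g\v,\s}(a)\Bigr)b^\chi_{\v\t}.
\]

For (b), change this construction only when $G_\lambda=G$. Replace the two
characters with labels $(\lambda,+)\rhd(\lambda,-)$, and use
$b^+_{\s\t}=[\s,\t]+[\s,\sigma\t]$ and $b^-_{\s\t}=[\s,\t]$. We get a basis over
any $R$, and $(b^\pm_{\s\t})^*=b^\pm_{\t\s}$. Condition (C$_3$) follows from
\eqref{E:orbit} because $b^+_{\sigma\v,\t}=b^+_{\v\t}$ and
$b^-_{\sigma\v,\t}=b^+_{\v\t}-b^-_{\v\t}$.
\end{proof}

\section{Quiver Hecke algebras and chambers}\label{S:chambers}

This chapter recalls the algebras in the Main Theorem and then places the KLR
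algebra in a larger category, whose objects are the chambers of a hyperplane
arrangement.

\subsection{Quiver Hecke algebras}\label{SS:KLR}

Fix integers $n,d\ge1$ and $p\ge2$, and put $\ell=pd$. Let $K$ be a field with a
primitive $p$th root of unity $\eps$, and fix $q\in K\setminus\{0,1\}$ and
$\rho_1,\dots,\rho_d\in\Z$. As in \cite{Ros,HMS}, our quiver has vertex set
$\cI=\eps^\Z q^\Z$ and edges $i\to qi$. Put $\nu_{ij}=1$ if $j=qi$, and
$\nu_{ij}=0$ otherwise. Index the $\ell$ cyclotomic parameters by
$L=\{1,\dots,d\}\times\Z/p\Z$. For $l=(l_1,l_2)\in L$ and $i\in\cI$ set
\begin{equation}\label{E:parameters}
\kappa_l=\eps^{l_2}q^{\rho_{l_1}},\qquad \theta_l=2nl_1
\qquad\text{and}\qquad \Lambda_i=\#\{l\in L\mid\kappa_l=i\}.
\end{equation}
It is essential that the \textbf{position} $\theta_l$ does not depend on $l_2$.

The symmetric group $\Sym_n$, with Coxeter generators $s_k=(k,k+1)$, acts on
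sequences of length $n$ by $(wx)_{w(k)}=x_k$. Let $h$ be an indeterminate. Set
$Q_{ii}=0$ and $Q_{ij}(u,v)=(v-u-h)^{\nu_{ij}}(u-v-h)^{\nu_{ji}}$ for $i\ne j$.

\begin{Definition}[\cite{KL,Rou}]\label{D:KLR}
The \textbf{KLR algebra} $\RR_n$ is the direct sum, over the $\Sym_n$-orbits
$\mathcal O\subseteq\cI^n$, of the $\Z[h]$-algebras generated by
$y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $e(\bi)$,
$\bi\in\mathcal O$, with sum~$1$. The relations say that the $y_k$ and $e(\bi)$
all commute, that $\psi_k\psi_m=\psi_m\psi_k$ if $|k-m|>1$, and that
\begin{gather*}
\psi_ke(\bi)=e(s_k\bi)\psi_k,\qquad
\psi_k^2e(\bi)=Q_{i_ki_{k+1}}(y_k,y_{k+1})e(\bi),\\
(\psi_ky_m-y_{s_k(m)}\psi_k)e(\bi)
 =\delta_{i_ki_{k+1}}(\delta_{m,k+1}-\delta_{mk})e(\bi),\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bi)
 =\delta_{i_ki_{k+2}}
 \frac{Q_{i_ki_{k+1}}(y_k,y_{k+1})-Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}e(\bi).
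\end{gather*}
The \textbf{quiver Hecke algebra of type $G(\ell,1,n)$} is
$\RR^\Lambda_n=R\otimes_\Z\RR^\Lambda_n(\Z)$, where $\RR^\Lambda_n(\Z)$ is the
quotient of $\RR_n$ by the relations $h=0$ and $y_1^{\Lambda_{i_1}}e(\bi)=0$, for
$\bi\in\cI^n$.
\end{Definition}

These algebras are graded. The idempotents have degree $0$, and $h$ and the $y_k$
have degree $2$. The degree of $\psi_ke(\bi)$ is $-2$ if $i_k=i_{k+1}$, and
$\nu_{i_ki_{k+1}}+\nu_{i_{k+1}i_k}$ otherwise. The relations are unchanged when
all residues are multiplied by~$\eps$. So there is a homogeneous automorphism
$\sigma$ that fixes each $y_k$ and $\psi_k$ and sends $e(\bi)$ to $e(\eps\bi)$.
The \textbf{quiver Hecke algebra of type $G(\ell,p,n)$} is
$\RR^\Lambda_{p,n}=(\RR^\Lambda_n)^\sigma$.

Let $P=\Z[h,y_1,\dots,y_n]$, with $w(y_k)=y_{w(k)}$, and let $F$ be its field of
fractions. We work in the skew group ring $F\rtimes\Sym_n$. For $\alpha=y_k-y_m$
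with $k\ne m$, write $s_\alpha=(k,m)$ and $\partial_\alpha=\alpha^{-1}(1-s_\alpha)$.

\begin{Theorem}[{\cite[\S3.2.2]{Rou}, see also \cite{KL}}]\label{T:faithful}
There are injective $\Z[h]$-linear maps $e(\bj)\RR_ne(\bi)\to F\rtimes\Sym_n$,
compatible with multiplication, such that $e(\bi)\mapsto1$, $y_ke(\bi)\mapsto y_k$ and
\[
\psi_ke(\bi)\mapsto\begin{cases}
\partial_{y_{k+1}-y_k},&\text{if }i_k=i_{k+1},\\
s_k\,(y_{k+1}-y_k-h)^{\nu_{i_ki_{k+1}}},&\text{otherwise.}\end{cases}
\]
\end{Theorem}

We identify $e(\bj)\RR_ne(\bi)$ with its image.

\begin{Theorem}[\cite{AK,BK,Ros}]\label{T:dimension}
The algebra $\mathbb C\otimes_\Z\RR^\Lambda_n(\Z)$ has dimension $\ell^nn!$.
\end{Theorem}

Indeed, this algebra depends only on $\Lambda$ and on the quiver, which can be
realised as a finite union of cosets of a cyclic subgroup of $\mathbb C^\times$.
The Brundan--Kleshchev isomorphism, in the form given in \cite[\S3]{Ros},
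identifies it with an Ariki--Koike algebra of level $\ell$. The dimension is then
given by \cite[Theorem~3.10]{AK}.

\subsection{The chamber category}\label{SS:category}

The \textbf{roots} of $\bi\in\cI^n$ are the linear forms $y_k-y_m$ with $k\ne m$
and $i_k=i_m$. The \textbf{weights} of $\bi$ are the linear forms
\[
y_m-y_k-h\quad(\text{if }i_m=qi_k)\qquad\text{and}\qquad
y_k-\theta_lh\quad(\text{if }i_k=\kappa_l).
\]
The weights are pairwise non-associate primes of $P$, which is our reason for
keeping~$h$. Setting $h=1$ and $y_k=x_k$ turns roots and weights into functions
of $x\in\mathbb R^n$. Their zero sets are the \textbf{walls}. Thus a wall has the
form $x_k=\theta_l$, or $x_k-x_m=c$ with $c\in\{0,\pm1\}$.

A \textbf{chamber} $X$ consists of a residue sequence $\bi$ and a connected
component of the complement of its walls. Let $\pi_X$ be the product of the
weights that are positive on $X$, and let $\Delta_X$ be the product of the roots
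that are positive on $X$. The group $\Sym_n$ permutes the chambers, with
$\pi_{wX}=w(\pi_X)$ and $\Delta_{wX}=w(\Delta_X)$.

The \textbf{nil Hecke ring} $N_\bi$ is the subring of $F\rtimes\Sym_n$ generated
by $P$ and the $\partial_\alpha$, for the roots $\alpha$ of~$\bi$. It contains
the stabiliser of $\bi$, since $s_\alpha=1-\alpha\partial_\alpha$. Put
$N_{\bj\bi}=wN_\bi=N_\bj w$ if $\bj=w\bi$, and $N_{\bj\bi}=0$ if
$\bj\notin\Sym_n\bi$.

\begin{Definition}\label{D:category}
The \textbf{chamber category} $\mathcal C$ has the chambers as objects. If $X$
and $Y$ have residue sequences $\bi$ and $\bj$ then
\[
\Hom(X,Y)=N_{\bj\bi}\cap\pi_YN_{\bj\bi}\pi_X^{-1}.
\]
Composition is multiplication in $F\rtimes\Sym_n$.
\end{Definition}

Clearly $P\subseteq\End(X)$, and $w\colon X\to wX$ is an isomorphism. We grade
$\mathcal C$ by giving a homogeneous $D\colon X\to Y$ its degree in
$F\rtimes\Sym_n$ plus $\frac12(\deg\pi_X-\deg\pi_Y)$, where permutations have degree~$0$.

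Let $D\mapsto\overline D$ be the anti-involution of $F\rtimes\Sym_n$ that fixes
$F$ and inverts permutations. For $D\colon X\to Y$ define
$D^*=\pi_X\Delta_X\overline D\,\Delta_Y^{-1}\pi_Y^{-1}$.

\begin{Lemma}\label{L:star}
The map $*$ is a degree preserving anti-involution of $\mathcal C$ that fixes the
objects. It sends $w\colon X\to wX$ to $w^{-1}$.
\end{Lemma}

\begin{proof}
Put $D^\dagger=\Delta_X\overline D\Delta_Y^{-1}$. If $\alpha$ is a root of $\bi$
then $s_\alpha(\Delta_X)=-\Delta_X$, so
$\Delta_X\overline{\partial_\alpha}\Delta_X^{-1}=\partial_\alpha$. Also
$\Delta_Y=\pm w(\Delta_X)$ if $\bj=w\bi$. Hence $\dagger$ maps $N_{\bj\bi}$ into
$N_{\bi\bj}$. Now
$D^*=(\pi_Y^{-1}D\pi_X)^\dagger=\pi_XD^\dagger\pi_Y^{-1}$, so
$D^*\in\Hom(Y,X)$. The other claims are immediate from the formula for $D^*$.
\end{proof}

\subsection{Taut morphisms}\label{SS:taut}

Let $X$, $Y$ and $Z$ be chambers with the same residue sequence $\bi$. Let
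$\dist(X,Y)$ be the number of \emph{root} walls separating $X$ from $Y$. Let
$\pi_{YX}$ be the product of the weights that are negative on $X$ and positive on
$Y$, and define $\Delta_{YX}$ in the same way using roots. We say that $Z$ is
\textbf{between} $X$ and $Y$ if no wall separates $Z$ from both of them.

\begin{Definition}\label{D:taut}
A homogeneous morphism $X\to Y$ is \textbf{taut} if it has the form
\[
\frac{\pi_{YX}}{\Delta_{YX}}
+\sum_{\substack{w\bi=\bi\\ \dist(wX,Y)<\dist(X,Y)}}f_ww,\qquad f_w\in F.
\]
\end{Definition}

Each weight wall separating $X$ from $Y$ contributes $1$ to the degree of a taut
morphism, and each root wall contributes $-2$. Conjugation by $\Sym_n$ preserves tautness.

\begin{Lemma}\label{L:taut}
Let $X$ and $Y$ be chambers with the same residue sequence.
\begin{enumerate}
\item Suppose that exactly one wall separates $X$ from $Y$. If it is given by a
weight $f$ that is positive on $Y$, then $f\colon X\to Y$ and $1\colon Y\to X$
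are taut. If it is given by a root $\alpha$ that is positive on $Y$, then
$\partial_\alpha\colon X\to Y$ is taut, and $\partial_\alpha$ also lies in $\End(X)$.
\item If $Z$ is between $X$ and $Y$ then a composite of taut morphisms
$X\to Z\to Y$ is taut.
\item There is a taut morphism $X\to Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the first case of (a) we have $\pi_Y=f\pi_X$, and the claim is clear. In the
second case $s_\alpha$ permutes the walls and fixes the common facet of $X$ and
$Y$, so $Y=s_\alpha X$. Therefore $\pi_X=\pi_Y$ is $s_\alpha$-invariant and
commutes with $\partial_\alpha$, and the claim follows.

In (b), the walls separating $X$ from $Y$ are the disjoint union of those
separating $X$ from $Z$ and those separating $Z$ from $Y$. So the two leading
terms multiply to $\pi_{YX}/\Delta_{YX}$. If $w$ occurs in the morphism $X\to Z$
and $w'$ occurs in the morphism $Z\to Y$, and they are not both $1$, then the
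triangle inequality gives
\[
\dist(w'wX,Y)\le\dist(wX,Z)+\dist(w'Z,Y)<\dist(X,Z)+\dist(Z,Y)=\dist(X,Y).
\]
For (c), apply (a) and (b) along a generic line segment from $X$ to $Y$.
\end{proof}

The freedom of choice in the next result does the work of the diagram relations.

\begin{Proposition}\label{P:span}
Let $X$ and $Y$ be chambers with residue sequences $\bi$ and $\bj$. For each $w$
with $w\bi=\bj$, choose any taut morphism $\phi_w\colon X\to w^{-1}Y$. Then
$\Hom(X,Y)=\sum_wPw\phi_w$.
\end{Proposition}

\begin{proof}
We may assume that $\bj\in\Sym_n\bi$. After replacing $X$ with a translate, we
may also assume that $\bi=\bj$ and $\dist(X,Y)=0$. The roots that are positive on
$Y$ then make the stabiliser of $\bi$ a Coxeter group with length function
$w\mapsto\dist(wX,Y)$. The ring $N_\bi$ has a left $P$-basis $\{\partial_w\}$,
obtained by multiplying the operators $\partial_\alpha$ along reduced
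expressions, and $\partial_w=\pm\Delta_{Y,wX}^{-1}w$ plus terms of smaller
length~\cite[\S4]{KK}. Consequently, if $w$ has maximal length in the support of
an element of $N_\bi$, then its coefficient lies in $\Delta_{Y,wX}^{-1}P$.

Let $0\ne D\in\Hom(X,Y)$, let $w$ have maximal length in its support, and write
the coefficient of $w$ as $g/\Delta_{Y,wX}$. Applying the last remark to $D$ and
to $\pi_Y^{-1}D\pi_X$ shows that $g$ and $g\pi_{wX}/\pi_Y$ both lie in $P$. The
weights are non-associate primes, so $g=g'\pi_{Y,wX}$ with $g'\in P$. By
Definition~\ref{D:taut}, subtracting $g'w\phi_w$ from $D$ removes $w$ from the
support and otherwise changes only terms of smaller length. The result follows by induction.
\end{proof}

\subsection{Recovering the quiver Hecke algebra}\label{SS:recover}

Let $Y_\bi$ be the chamber with residue sequence $\bi$ that contains
$(-2,-4,\dots,-2n)$. Put $Y_\bi^w=w^{-1}Y_{w\bi}$. This chamber has residue
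sequence $\bi$ and contains the point with coordinates $x_k=-2w(k)$.

\begin{Proposition}\label{P:KLR}
We have $\Hom(Y_\bi,Y_\bj)=e(\bj)\RR_ne(\bi)$, with the same grading. The
anti-involution $*$ fixes the generators of $\RR_n$, so it descends to
$\RR^\Lambda_n(\Z)$.
\end{Proposition}

\begin{proof}
A wall separates $Y^u_\bi$ from $Y^w_\bi$ exactly when it involves two
coordinates that $u$ and $w$ put in opposite orders. Write $Y=Y_\bi$ and
$Y'=Y_\bi^{s_k}$. Then $s_k\psi_ke(\bi)$ equals $\partial_{y_{k+1}-y_k}$ if
$i_k=i_{k+1}$, and equals $\pi_{Y'Y}$ otherwise. By Lemma~\ref{L:taut} it is a
taut morphism $Y\to Y'$ in both cases. So $\psi_ke(\bi)$ is a morphism
$Y_\bi\to Y_{s_k\bi}$ of the correct degree. Its image under $*$ is
$\psi_ke(s_k\bi)$, because $\partial_\alpha^*=\partial_\alpha$ in $\End(Y)$ in
the first case, and $\pi_{Y'Y}^*=\pi_{YY'}$ in the second.

If $w=s_ku$ is longer than $u$ then $Y^u_\bi$ is between $Y_\bi$ and $Y^w_\bi$.
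By Lemma~\ref{L:taut}(b) and induction, if $w=s_{k_1}\cdots s_{k_m}$ is reduced
then $w^{-1}\psi_{k_1}\cdots\psi_{k_m}e(\bi)$ is a taut morphism
$Y_\bi\to Y^w_\bi$. Now apply Proposition~\ref{P:span}.
\end{proof}

The next lemma is the only place where we use the cyclotomic relation. Put
$\Theta=\max_l\theta_l$.

\begin{Lemma}\label{L:far}
Suppose that the chamber $X$ contains a point with a coordinate greater than
$\Theta+n$. Then every composite $Y_\bi\to X\to Y_\bj$ is zero in $\RR^\Lambda_n(\Z)$.
\end{Lemma}

\begin{proof}
The hypothesis also holds for the translates of $X$. By Proposition~\ref{P:span}
we may therefore assume that $X$ has residue sequence $\bi$, and that the first
arrow is a taut morphism $\phi$ of our choice.

Let $x\in X$ be the given point. One of the $n$ intervals
$(\Theta,\Theta+1],\dots,(\Theta+n-1,\Theta+n]$ contains no coordinate of $x$.
Let $k$ be minimal such that $x_k$ lies to the right of this interval. Then
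$x_k>\Theta$, and $x_k>x_m+1$ for all $m<k$. Let $Y'$ and $Z$ be the chambers
obtained by changing the $k$th coordinate of $(-2,\dots,-2n)$ to $0$ and to
$\Theta+1$, respectively. Then $Y'=Y_\bi^w$ for some $w$ with $w(k)=1$.

The walls separating $Y_\bi$ from $Y'$ involve $x_k$ and some $x_m$ with $m<k$.
The walls separating $Y'$ from $Z$ are the walls $x_k=\theta_l$. None of these
walls separates $Z$ from $X$, so we can take $\phi$ to be a composite of taut
morphisms $Y_\bi\to Y'\to Z\to X$. Moreover, $Y'$ is between $Z$ and every
$Y_\bi^u$. By Proposition~\ref{P:span}, every morphism $Z\to Y_\bj$ therefore
factors through the taut morphism $Z\to Y'$. Hence our composite factors through
\[
\pi_{Y'Z}\pi_{ZY'}=\prod_{l\,:\,\kappa_l=i_k}(y_k-\theta_lh)\in\End(Y').
\]
Conjugating by $w$ and setting $h=0$ turns this into
$y_1^{\Lambda_{i_k}}e(w\bi)$, which is zero in $\RR^\Lambda_n(\Z)$.
\end{proof}

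\section{Words and tableaux combinatorics}\label{S:words}

In this chapter we filter $\mathcal C$ by how far to the right a chamber reaches.
Each layer can be studied inside a unit cube, where very few walls are visible.

\subsection{Words}\label{SS:words}

A \textbf{letter} is an element of $\cI\times\Z$. The letters $(i,z)$ and
$(qi,z+1)$ are \textbf{adjacent} to each other. Two letters are \textbf{distant}
if they are neither equal nor adjacent. A \textbf{word} is a sequence
$\ba=(a_1,\dots,a_n)$ of letters $a_k=(i_k,z_k)$. It determines a residue
sequence $\bi$ and an open cube $\{z-\xi\mid\xi\in(0,1)^n\}$. By inspection:
\begin{equation}\label{E:cube}
\parbox{0.8\textwidth}{The walls meeting this cube are the hyperplanes
$\xi_k=\xi_m$ for which $a_k$ and $a_m$ are equal (root walls) or adjacent
(weight walls).}
\end{equation}
Let $X_\ba$ be the chamber containing the points $z-\xi$ with
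$0<\xi_1<\dots<\xi_n<1$. Interchanging $\xi_k$ and $\xi_{k+1}$ leads from $X_\ba$
to $s_kX_{s_k\ba}$. These two chambers are equal if $a_k$ and $a_{k+1}$ are
distant. Otherwise they are separated by the single wall $\xi_k=\xi_{k+1}$.

Write $\bb\rhd\ba$ if some rearrangement of $\bb$ is obtained from $\ba$ by
increasing one or more of the integers $z_k$. This relation is transitive, is
unaffected by rearranging either word, and strictly increases the
\textbf{height} $\sum_kz_k$.

\begin{Definition}\label{D:survive}
Let $J_\ba$ be the ideal of $\mathcal C$ generated by $h$ and the identity
morphisms of the $X_\bb$ with $\bb\rhd\ba$. The word $\ba$ \textbf{survives} if
$X_\ba$ is non-zero in $\mathcal C/J_\ba$.
\end{Definition}

The ideal $J_\ba$ is stable under $*$, and $J_{w\ba}=J_\ba$ for $w\in\Sym_n$.

\begin{Lemma}\label{L:moves}
Suppose that $\ba$ survives, and regard $y_1,\dots,y_n$ as endomorphisms of
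$X_\ba$ in $\mathcal C/J_\ba$.
\begin{enumerate}
\item We have $a_1=(\kappa_l,\theta_l)$ for some $l\in L$, and $y_1=0$.
\item If $a_k$ and $a_{k+1}$ are distant then $s_k\colon X_\ba\to X_{s_k\ba}$ is
an isomorphism, so $s_k\ba$ survives.
\item If $a_k$ and $a_{k+1}$ are adjacent and $s_k\ba$ does not survive then $y_k=y_{k+1}$.
\item If $a_k=a_{k+1}$ then $y_k\ne0$.
\item If $a_k=a_{k+2}$ is adjacent to $a_{k+1}$ then $s_k\ba$ or $s_{k+1}\ba$ survives.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use Lemma~\ref{L:taut}(a) throughout. For (a), decrease $\xi_1$ until it is
just below $0$. We arrive in a translate $Z$ of $X_\bb$, where
$\bb=(a_2,\dots,a_n,(i_1,z_1+1))\rhd\ba$. So $Z$ is zero in $\mathcal C/J_\ba$,
and in particular $Z\ne X_\ba$. The only wall that we can have crossed is
$x_1=z_1$. Hence $a_1=(\kappa_l,\theta_l)$ for some $l$, and $y_1-\theta_lh$
factors through $Z$.

Part (b) holds because $X_\ba=s_kX_{s_k\ba}$. In (c), the weight
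$\pm(y_k-y_{k+1})-h$ factors through $s_kX_{s_k\ba}$.

In (d), $\partial=\partial_{y_k-y_{k+1}}$ is an endomorphism of $X_\ba$. If
$y_k=0$ then $\partial=\partial y_k\partial=0$, and so
$1=\partial y_k-y_{k+1}\partial=0$. This is a contradiction.

In (e), $\partial=\partial_{y_k-y_{k+2}}$ is an endomorphism of both
$s_kX_{s_k\ba}$ and $s_{k+1}X_{s_{k+1}\ba}$, since the two equal letters are
consecutive in $s_k\ba$ and in $s_{k+1}\ba$. Each of these chambers is separated
from $X_\ba$ by one weight wall. The two weights are interchanged by $(k,k+2)$.
Up to a common sign, their values at $z-\xi$ are $\xi_k-\xi_{k+1}$ and
$\xi_{k+2}-\xi_{k+1}$. So one of them, $f$, is positive on $X_\ba$ and the other,
$g$, is negative. Crossing one of the two walls, applying $\partial$ and crossing
back gives the endomorphisms $f\partial$ and $\partial g$ of $X_\ba$. As
$\partial g-f\partial=\pm1$, the two chambers cannot both be zero.
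\end{proof}

\subsection{Standard tableaux}\label{SS:tableaux}

A \textbf{node} is a triple $(r,c,l)$ with $1\le r,c\le n$ and $l\in L$. Order
the nodes by $(r,c,l)\le(r',c',l')$ if $l=l'$, $r\le r'$ and $c\le c'$. For
$m\le n$, an \textbf{$\ell$-partition} of $m$ is a set $\lambda$ of $m$ nodes
that is closed downwards. Its \textbf{addable} nodes are the minimal nodes
outside $\lambda$. A \textbf{standard tableau} of shape $\lambda$ is an order
preserving bijection $\t\colon\lambda\to\{1,\dots,m\}$. Let $\Std(\lambda)$ be
the set of these, and let $\mathscr P^\ell_n$ be the set of $\ell$-partitions of~$n$.

The \textbf{content} of $(r,c,l)$ is the letter
$(q^{c-r}\kappa_l,\ \theta_l+c-r)$. Let $\word(\t)$ be the sequence of contents
of $\t^{-1}(1),\dots,\t^{-1}(m)$. A sequence of letters is \textbf{standard} if
it equals $\word(\t)$ for a standard tableau $\t$.

\begin{Lemma}\label{L:nodes}\leavevmode
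\begin{enumerate}
\item Incomparable nodes have distant contents.
\item If $(a_1,\dots,a_{m-1},a)$ and $(a_1,\dots,a_{m-1},a')$ are both standard
then $a$ and $a'$ are not adjacent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $(r,c,l)$ and $(r',c',l')$ have equal or adjacent contents. Then
$|\theta_l-\theta_{l'}|\le2n-1$, so $l_1=l'_1$. Equal or adjacent letters $(i,z)$
have the same value of $q^{-z}i$, so $\kappa_l=\kappa_{l'}$. As $\eps$ has order
$p$, this forces $l=l'$. Now $c-r$ and $c'-r'$ differ by at most $1$, so the
nodes are comparable. This proves~(a).

By (a), distinct addable nodes of an $\ell$-partition have distant contents.
Hence a standard tableau is determined by its word, and (b) follows.
\end{proof}

\begin{Proposition}\label{P:survive}
If $\ba$ survives then $\ba$ is standard, and $y_1,\dots,y_n$ are zero on $X_\ba$
in $\mathcal C/J_\ba$.
\end{Proposition}

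\begin{proof}
We show by induction on $k$ that, for every surviving word $\ba$, the sequence
$(a_1,\dots,a_k)$ is standard and $y_k=0$. The case $k=1$ is
Lemma~\ref{L:moves}(a). Assume the claim up to $k<n$. By Lemma~\ref{L:nodes}(b),
\begin{equation}\label{E:noswap}
\text{if $\bb$ survives, $m\le k$ and $b_m$ is adjacent to $b_{m+1}$, then
$s_m\bb$ does not survive.}
\end{equation}
Let $\ba$ survive. Write $(a_1,\dots,a_k)=\word(\t)$, where $\t\in\Std(\mu)$, and
let $\gamma=\t^{-1}(k)=(r,c,l)$. By Lemma~\ref{L:moves}(d), $a_{k+1}\ne a_k$.

\textbf{Case 1.} \emph{$a_k$ and $a_{k+1}$ are distant.} By
Lemma~\ref{L:moves}(b), the inductive hypothesis applies to $s_k\ba$. It gives
$y_{k+1}=s_ky_ks_k=0$. It also shows that $a_{k+1}$ is the content of an addable
node of $\mu\setminus\{\gamma\}$. This node is not $\gamma$, so it is addable for $\mu$.

\textbf{Case 2.} \emph{$a_k$ and $a_{k+1}$ are adjacent.} By \eqref{E:noswap} and
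Lemma~\ref{L:moves}(c), $y_{k+1}=y_k=0$. The letter $a_{k+1}$ is the content of
$(r,c+1,l)$ or of $(r+1,c,l)$. We treat the first possibility; for the second,
exchange rows and columns. Suppose that $(r,c+1,l)$ is not addable for $\mu$.
Then $r>1$ and $(r-1,c+1,l)\notin\mu$. So the node $\beta=(r-1,c,l)$, which has
content $a_{k+1}$, is maximal in $\mu\setminus\{\gamma\}$. It is therefore
incomparable with the nodes numbered $\t(\beta)+1,\dots,k-1$. By
Lemmas~\ref{L:nodes}(a) and~\ref{L:moves}(b), moving its letter to place $k-1$
gives a surviving word $\bb$. In this word $b_{k-1}=b_{k+1}$ is adjacent to
$b_k$, so Lemma~\ref{L:moves}(e) contradicts \eqref{E:noswap}.

In both cases $a_{k+1}$ is the content of an addable node of $\mu$, which
completes the induction.
\end{proof}

\subsection{Morphisms attached to tableaux}\label{SS:half}

Let $\lambda\in\mathscr P^\ell_n$ and $\s,\t\in\Std(\lambda)$. Put
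$X_\t=X_{\word(\t)}$ and $J_\lambda=J_{\word(\t)}$. This ideal does not depend on
$\t$. Let $w_{\s\t}=\s\circ\t^{-1}\in\Sym_n$. We claim that
\begin{equation}\label{E:same}
w_{\s\t}X_\t=X_\s.
\end{equation}
Indeed, both chambers meet the cube of $\word(\s)$. By \eqref{E:cube} and
Lemma~\ref{L:nodes}(a), each wall meeting this cube corresponds to a pair of
comparable nodes, and $\s$ and $\t$ number such a pair in the same order.

For each $\t$ choose a taut morphism $\phi_\t\colon Y_\bi\to X_\t$, where $\bi$
is the residue sequence of $\word(\t)$.

\begin{Proposition}\label{P:half}
Let $\u\in\Std(\lambda)$. Modulo $J_\lambda$, the $\Z$-module
$\bigoplus_\bi\Hom(Y_\bi,X_\u)$ is spanned by the morphisms $w_{\u\t}\phi_\t$,
for $\t\in\Std(\lambda)$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{P:survive}, $h,y_1,\dots,y_n$ are zero on $X_\u$ modulo
$J_\lambda$. By Proposition~\ref{P:span}, the quotient is therefore spanned over
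$\Z$ by the morphisms $w\phi_w$, for $w\in\Sym_n$, where we are free to choose
the taut morphisms $\phi_w\colon Y_\bi\to w^{-1}X_\u$. Put $\t=w^{-1}\circ\u$. If
$\t$ is standard then $w=w_{\u\t}$, and by \eqref{E:same} we can take
$\phi_w=\phi_\t$. It remains to show that otherwise we can take $\phi_w\in J_\lambda$.

If $\t$ is not standard then $\t(\beta)>\t(\gamma)$ for some
$\beta,\gamma\in\lambda$ such that $\gamma$ covers $\beta$. These nodes have
adjacent contents. Choose $\v\in\Std(\lambda)$ with $\v(\beta)=k$ and
$\v(\gamma)=k+1$, by first numbering the other nodes less than $\gamma$. The word
$\bb=s_k\word(\v)$ is not standard, by Lemma~\ref{L:nodes}(b). So $s_kX_\bb$ is
zero modulo $J_\lambda$, by Proposition~\ref{P:survive}. It is separated from
$X_\v$ by a single wall $x_k-x_{k+1}=c$, with $c=\pm1$, and it lies on the side
$x_k-x_{k+1}<c$.

Now apply $\t\circ\v^{-1}=w^{-1}w_{\u\v}$, which sends $X_\v$ to $w^{-1}X_\u$. It
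sends $s_kX_\bb$ to a chamber $Z$ that is zero modulo $J_\lambda$ and is
separated from $w^{-1}X_\u$ only by the wall $x_{\t(\beta)}-x_{\t(\gamma)}=c$.
Since $\t(\beta)>\t(\gamma)$, the chamber $Y_\bi$ lies on the side
$x_{\t(\beta)}-x_{\t(\gamma)}<c$, as $Z$ does. So $Z$ is between $Y_\bi$ and
$w^{-1}X_\u$, and by Lemma~\ref{L:taut} we can choose $\phi_w$ to factor through $Z$.
\end{proof}

\section{A skew cellular basis for $\RR^\Lambda_{p,n}$}\label{S:basis}

We now show that every choice of the taut morphisms $\phi_\t$ gives a cellular
basis of $\RR^\Lambda_n$. The Main Theorem follows by making the choice
symmetrically.

\subsection{Cellular bases of $\RR^\Lambda_n$}\label{SS:cellular}

For $\lambda,\mu\in\mathscr P^\ell_n$, write $\mu\rhd\lambda$ if
$\word(\s)\rhd\word(\t)$ for some, and hence all, $\s\in\Std(\mu)$ and
$\t\in\Std(\lambda)$. This is a strict partial order.

\begin{Definition}\label{D:basis}
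For $\s,\t\in\Std(\lambda)$ put $\deg\t=\deg\phi_\t$, and let $c_{\s\t}$ be the
image in $\RR^\Lambda_n$ of $\phi_\s^*\,w_{\s\t}\,\phi_\t\in\RR_n$.
\end{Definition}

\begin{Theorem}\label{T:cellular}
The elements $c_{\s\t}$, for $\s,\t\in\Std(\lambda)$ and
$\lambda\in\mathscr P^\ell_n$, form a graded cellular basis of $\RR^\Lambda_n$.
\end{Theorem}

\begin{proof}
By base change it is enough to treat $A=\RR^\Lambda_n(\Z)$. By
Lemma~\ref{L:star} and Proposition~\ref{P:KLR}, $c_{\s\t}$ has degree
$\deg\s+\deg\t$ and $c_{\s\t}^*=c_{\t\s}$. For any $\u\in\Std(\lambda)$ we have
\begin{equation}\label{E:factor}
c_{\s\t}=(w_{\u\s}\phi_\s)^*(w_{\u\t}\phi_\t)\quad\text{in }A.
\end{equation}

For a word $\ba$, let $A(\ba)\subseteq A$ be the ideal spanned by the composites
$Y_\bi\to X_\ba\to Y_\bj$. The image of $J_\ba\cap\RR_n$ in $A$ is
$A^{\rhd\ba}=\sum_{\bb\rhd\ba}A(\bb)$. If $\ba$ is not standard then
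$A(\ba)\subseteq A^{\rhd\ba}$, by Proposition~\ref{P:survive}. If
$\ba=\word(\u)$, with $\u\in\Std(\lambda)$, then Proposition~\ref{P:half}, its
image under $*$, and \eqref{E:factor} give
\[
A(\ba)\subseteq A^{\rhd\ba}+\sum_{\s,\t\in\Std(\lambda)}\Z c_{\s\t}.
\]
By Lemma~\ref{L:far}, $A(\ba)=0$ if the height of $\ba$ exceeds $n(\Theta+n)$.
Downward induction on height now shows that $A^{\rhd\ba}$ is spanned by the
$c_{\s\t}$ with $\word(\t)\rhd\ba$, and that every $A(\ba)$ lies in the span of
the $c_{\s\t}$. If $a_k=(i_k,-2k)$ for all $k$ then $X_\ba=Y_\bi$, so
$e(\bi)\in A(\ba)$. Hence the $c_{\s\t}$ span $A$.

There are $\sum_\lambda|\Std(\lambda)|^2=\ell^nn!$ of these elements, by the
Robinson--Schensted correspondence. So they are linearly independent, by
Theorem~\ref{T:dimension}.

Finally, let $a\in\RR_n$ and fix $\u\in\Std(\lambda)$. By
Proposition~\ref{P:half} there are integers $r_\v$ such that
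$w_{\u\t}\phi_\t a\equiv\sum_\v r_\v w_{\u\v}\phi_\v$ modulo $J_\lambda$. By
\eqref{E:factor}, $c_{\s\t}a\equiv\sum_\v r_\v c_{\s\v}$ modulo
$A^{\rhd\word(\u)}$ for every $\s\in\Std(\lambda)$. Applying $*$ gives (C$_3$).
\end{proof}

\subsection{Main results: the shift automorphism}

Let $G=\langle\sigma\rangle$ act on nodes by
$\sigma(r,c,(l_1,l_2))=(r,c,(l_1,l_2+1))$. Then $G$ acts on $\mathscr P^\ell_n$,
and it acts on standard tableaux by $\sigma\t=\t\circ\sigma^{-1}$. The action on
tableaux is free, because no non-trivial element of $G$ fixes the node
$\t^{-1}(1)$. By \eqref{E:parameters}, $\word(\sigma\t)$ is obtained from
$\word(\t)$ by replacing each letter $(i,z)$ with $(\eps i,z)$. In particular,
$\sigma$ is an automorphism of the poset $\mathscr P^\ell_n$.

\begin{Theorem}\label{T:shift}
The morphisms $\phi_\t$ can be chosen so that $\deg\sigma\t=\deg\t$ and
$\sigma(c_{\s\t})=c_{\sigma\s,\sigma\t}$, for all $\s,\t\in\Std(\lambda)$ and
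$\lambda\in\mathscr P^\ell_n$.
\end{Theorem}

\begin{proof}
By \eqref{E:parameters}, $\bi$ and $\eps\bi$ have the same roots and the same
weights. So $\mathcal C$ has an automorphism $\sigma$ that multiplies the residue
sequence of a chamber by $\eps$, and changes neither the underlying subsets of
$\mathbb R^n$ nor the underlying elements of $F\rtimes\Sym_n$. It preserves
degrees and tautness and it commutes with~$*$. By the formulas in
Theorem~\ref{T:faithful}, it restricts to the automorphism $\sigma$ of $\RR_n$. Moreover,
\[
\sigma Y_\bi=Y_{\eps\bi},\qquad \sigma X_\t=X_{\sigma\t}\qquad\text{and}\qquad
w_{\sigma\s,\sigma\t}=w_{\s\t}.
\]
Choose $\phi_\t$ for one tableau in each $G$-orbit and put
$\phi_{g\t}=g(\phi_\t)$ for $g\in G$. This is well defined because the action is
free. Both identities now follow from Definition~\ref{D:basis}.
\end{proof}

\begin{Example}
Take $n=p=2$, $d=1$, $\rho_1=0$ and $q=-1$, and let $\bi=(1,-1)$. There are no
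roots, and $\pi_{Y_\bi}=y_1-y_2-h$. Three standard tableaux $\s$, $\t$ and $\u$
have residue sequence $\bi$. Their shapes are $(1^2|0)$, $(1|1)$ and $(2|0)$, and
\[
\pi_{X_\s}=y_1-y_2-h,\qquad \pi_{X_\t}=1,\qquad \pi_{X_\u}=y_2-4h.
\]
Since $y_1=0$ in $\RR^\Lambda_2$, we obtain $c_{\s\s}=e(\bi)$,
$c_{\t\t}=-y_2e(\bi)$, $c_{\sigma\t,\t}=\psi_1e(\bi)$ and
$c_{\u\u}=-y_2^2e(\bi)$. Applying $\sigma$ gives the other four basis elements.
Up to signs, this is the basis of \cite[Example~7.5]{Bow}.
\end{Example}

\begin{proof}[Proof of the Main Theorem]
By Theorems~\ref{T:cellular} and~\ref{T:shift}, Proposition~\ref{P:fixed} applies
to $A=\RR^\Lambda_n$. Part~(a) shows that $\RR^\Lambda_{p,n}=A^G$ is graded skew
cellular. If $p=2$ then part~(b) shows that it is graded cellular, over any
integral domain.
\end{proof}

When $R=K$, Rostam \cite[Theorem~4.14 and Corollary~4.16]{Ros} identifies
$\RR^\Lambda_{p,n}$ with the Hecke algebra of type $G(\ell,p,n)$ that has Hecke
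parameter $q$ and cyclotomic parameters $(\kappa_l)_{l\in L}$. So we recover the
following result of~\cite{HMS}.

\begin{Corollary}
This Hecke algebra is graded skew cellular, and it is graded cellular if $p=2$.
\end{Corollary}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
Symbol & Description & Section\\\hline
$\kappa_l$, $\theta_l$ & Residue and position of $l\in L$ & \ref{SS:KLR}\\
$\RR_n$, $\RR^\Lambda_n$, $\RR^\Lambda_{p,n}$ & Quiver Hecke algebras & \ref{SS:KLR}\\
$\mathcal C$, $N_\bi$ & The chamber category and a nil Hecke ring & \ref{SS:category}\\
$\pi_X$, $\Delta_X$ & Products of the weights and roots positive on $X$ & \ref{SS:category}\\
$\pi_{YX}$, $\Delta_{YX}$ & Products of those negative on $X$ and positive on $Y$ & \ref{SS:taut}\\
$Y_\bi$ & The chamber of $e(\bi)$ & \ref{SS:recover}\\
$X_\ba$, $J_\ba$ & The chamber and the ideal of a word & \ref{SS:words}\\
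$\word(\t)$ & The sequence of contents of $\t$ & \ref{SS:tableaux}\\
$\phi_\t$, $w_{\s\t}$ & A taut morphism into $X_\t$, and $\s\circ\t^{-1}$ & \ref{SS:half}\\
$c_{\s\t}$ & A cellular basis element of $\RR^\Lambda_n$ & \ref{SS:cellular}
\end{tabular}
\end{center}

\end{document}
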